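# Counting bridges: a short proof of the non-uniqueness phase in hyperbolic marked random connection models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickson proved that sufficiently stretched-out marked random connection models on hyperbolic space satisfy $\lambda_c<\lambda_u$. We give a short elementary proof under the same hypotheses. A single path-counting inequality is used twice: once to rule out a unique infinite cluster, and once to show that there are too many bridges for all clusters to be finite. The only probabilistic result we quote is the Mecke formula.

## 1. The theorem

Fix $d\ge2$ and put $\rho=(d-1)/2$. Let $\mathbb H^d$ be hyperbolic space, with origin $o$ and Riemannian volume $\mu$. In polar coordinates, $\mu$ is the product of surface measure on $\mathbb S^{d-1}$ with $dV(r)$, where
$$V(r)=\int_0^r\sinh^{d-1}t\,dt .$$

Let $(\mathcal E,\mathcal P)$ be a Borel probability space of marks, and put $X=\mathbb H^d\times\mathcal E$ and $\nu=\mu\otimes\mathcal P$. An *adjacency function* is a measurable map $\varphi:[0,\infty)\times\mathcal E^2\to[0,1]$ that is symmetric in the marks and not almost everywhere zero.

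The random graph $\xi$ has as its vertex set a Poisson process on $X$ of intensity $\lambda\nu$. Vertices $x=(u,a)$ and $y=(v,b)$ are joined independently with probability
$$\varphi(x,y):=\varphi(\operatorname{dist}(u,v);a,b).$$
We write $\xi^u$ and $\xi^{u,v}$ for the graph with extra vertices at $u$, or at $u$ and $v$, in $\mathbb H^d$. Extra vertices receive independent marks of law $\mathcal P$, and edges by the same rule. Define
$$
\begin{aligned}
\lambda_c&=\inf\{\lambda>0:\mathbb P(\text{the cluster of $o$ in $\xi^o$ is infinite})>0\},\\
\lambda_u&=\inf\{\lambda>0:\mathbb P(\text{$\xi$ has exactly one infinite cluster})>0\}.
\end{aligned}
$$
In [D1], $\lambda_c$ is defined by requiring a positive percolation probability for a non-null set of marks at $o$, which is the same condition.

A *scaling function* is a family $(\sigma_L)_{L>0}$ of increasing bijections of $[0,\infty)$ with $\sigma_1=\mathrm{id}$ and $\sigma_L(r)\uparrow\infty$ as $L\uparrow\infty$, for each $r>0$. Put $\varphi_L(r;a,b)=\varphi(\sigma_L^{-1}(r);a,b)$. A subscript or argument $L$ means that $\varphi$ is replaced by $\varphi_L$.

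For a nonnegative kernel, $\|\cdot\|\in[0,\infty]$ denotes the norm of its integral operator on $L^2$. This norm is monotone in the kernel. Set
$$A(a,b)=\int_0^\infty\varphi(r;a,b)\,re^{\rho r}\,dr .$$
Dickson's two alternative hypotheses are as follows.

**(F)** There are finitely many marks, each of positive probability. For all large $L$, every $A_L(a,b)$ is finite. For every $R<\infty$,
$$\lim_{L\to\infty}\frac{M_L(R)}{M_L(\infty)}=0,\qquad\text{where }M_L(R)=\max_{a,b}\int_0^R\varphi_L(r;a,b)\,dV(r).$$

**(S)** The scaling is volume-linear, meaning $V(\sigma_L(r))=LV(r)$. The kernel $A$ is finite almost everywhere, and $\|A\|<\infty$ on $L^2(\mathcal P)$.

Both hypotheses allow infinite degrees.

> **Theorem 1** (Dickson [D1]). Under (F) or (S), $\lambda_c(L)<\lambda_u(L)$ for all sufficiently large $L$.

### Previous work

Tykesson [Ty] proved $\lambda_c<\lambda_u$ for the Boolean model with a fixed radius, which may be arbitrary when $d=2$ and must be large when $d\ge3$. Theorem 1 is the main theorem of [D1]. That paper also proves mean-field exponents under further hypotheses, a separate result not treated here.

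To my knowledge, the proof in [D1] is the only previous proof of Theorem 1. The finer asymptotics of $\lambda_c(L)$ in [D2] build on it. For Bernoulli bond percolation, $p_c<p_u$ was proved for nonamenable quasi-transitive hyperbolic graphs by Hutchcroft [Hu], and for all nonamenable quasi-transitive graphs in the recent preprint [O]. Those results concern fixed locally finite graphs and do not cover Theorem 1.

### What is new

Let $\Phi$ be the operator on $L^2(\nu)$ with kernel $\varphi(x,y)$, and let
$$D=\int_{\mathcal E}\int_X\varphi((o,a),y)\,\nu(dy)\,\mathcal P(da)\in(0,\infty].$$
The expected degree of $o$ in $\xi^o$ is $\lambda D$. We deduce Theorem 1 from the following criterion, which involves no scaling and no assumption on the marks.

> **Proposition 2.** Suppose that $\|\Phi\|<\infty$.
>
> (a) $\lambda_u\ge1/\|\Phi\|$.
>
> (b) If $D>12\|\Phi\|$, then $\lambda_c\le4/D$, and hence $\lambda_c<\lambda_u$.

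The bound in (a) appears in [D1]. Part (b) is the main new step. It shows that the norm estimate needed for (a) already forces percolation, so no infinite cluster has to be constructed. The two proofs compare as follows.

| Step | Proof in [D1] | Proof here |
|---|---|---|
| Lower bound on $\lambda_u$ | Branching bound on the two-point function, ergodicity, FKG inequality | Inequality (1) below |
| Upper bound on $\lambda_c$ | A branching process embedded in hyperbolic cones, using a separation lemma from [DH], with separate versions for (F) and (S) | Inequality (1) again, and a symmetry |
| Bound on the norm of $\Phi$ | Helgason's spherical transform, its inversion and Plancherel theorems, operator-valued diagonalisation | Cauchy–Schwarz and one elementary integral |

Under (S), the proof also gives $\|\Phi_L\|=O(\sqrt L\log L)$, where [D1] obtains $o(L)$.

Several ideas are borrowed. Spectral criteria for non-uniqueness go back to Benjamini and Schramm [BS], and making the spectral radius small by spreading out the edges goes back to Pak and Smirnova-Nagnibeda [PS]. That an invariant forest of finite trees has expected degree at most two is a standard mass-transport fact [Hä, BLPS]. Thom [Th] showed that a small spectral radius yields an invariant forest of large expected degree, in his case the free minimal spanning forest. Lemma 3 is the Schur test together with Harish-Chandra's classical bound on the basic spherical function. Everything we need from these sources is proved below.

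## 2. Proof of Proposition 2

The Mecke formula [LP, Theorem 4.4] says that, for a Poisson process $\eta$ of intensity $\lambda\nu$ and measurable $f\ge0$,
$$\mathbb E\sum_{\substack{x_1,\dots,x_n\in\eta\\ \text{distinct}}}f(x_1,\dots,x_n,\eta)=\lambda^n\int_{X^n}\mathbb E f(x_1,\dots,x_n,\eta\cup\{x_1,\dots,x_n\})\,d\nu^{\otimes n}.$$
By averaging over the edges first, it applies equally to functions of the graph.

Put $\alpha=\lambda\|\Phi\|$. For an integrable $g:X\to[0,1]$ and $k\ge0$, let
$$S_k(g)=\sum_{(x_0,\dots,x_k)}g(x_0)g(x_k),$$
where the sum is over the self-avoiding paths of $\xi$ with $k$ edges. The Mecke formula and $g^2\le g$ give
$$\mathbb E S_k(g)=\lambda^{k+1}\langle g,\Phi^kg\rangle\le\alpha^k\lambda\int g\,d\nu.\tag{1}$$

### Proof of (a)

Suppose that $\alpha<1$, and let $B\subset\mathbb H^d$ be a ball. If $\xi$ has exactly one infinite cluster, let $N_B$ be the number of its vertices in $B\times\mathcal E$. Otherwise put $N_B=0$. By the Mecke formula and isometry invariance, $\mathbb EN_B=c\,\mu(B)$ for a constant $c$ that does not depend on $B$.

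Every ordered pair of these $N_B$ vertices, equal or not, is joined by a self-avoiding path. So (1), with $g=\mathbf 1_{B\times\mathcal E}$, gives
$$c^2\mu(B)^2\le\mathbb E[N_B^2]\le\sum_{k\ge0}\mathbb ES_k(g)\le\frac{\lambda\,\mu(B)}{1-\alpha}.$$
Letting $\mu(B)\to\infty$ shows that $c=0$. Thus $N_B=0$ almost surely for every ball $B$, and a unique infinite cluster has probability zero. ∎

### Proof of (b)

Fix any $\lambda$ with $4/D<\lambda\le1/(3\|\Phi\|)$, so that $\lambda D>4$ and $\alpha\le1/3$. It suffices to show that the cluster of $o$ in $\xi^o$ is infinite with positive probability.

We may assume that $D<\infty$. Indeed, deleting all edges longer than $R$ makes $D$ finite, enlarges neither $\|\Phi\|$ nor any cluster, and preserves $\lambda D>4$ if $R$ is large.

A *bridge* is an edge that lies on no cycle. Let $\beta$ be the expected number of bridges at $o$ in $\xi^o$.

**Step 1: $\beta>2$.** Condition on $\xi$ and on the mark $a$ of $o$, and put $g_a=\varphi((o,a),\cdot)$. If an edge $ox_0$ is not a bridge, then $\xi$ contains a self-avoiding path $(x_0,\dots,x_k)$, with $k\ge1$, both of whose ends are joined to $o$. A given path has this property with conditional probability $g_a(x_0)g_a(x_k)$. By (1), the expected number of non-bridges at $o$ is therefore at most
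$$\int_{\mathcal E}\sum_{k\ge1}\mathbb ES_k(g_a)\,\mathcal P(da)\le\frac{\alpha}{1-\alpha}\,\lambda D\le\frac{\lambda D}2 .$$
The expected degree of $o$ is $\lambda D$, so $\beta\ge\lambda D/2>2$.

**Step 2: if the cluster of $o$ is almost surely finite, then $\beta\le2$.** Deleting a bridge splits its cluster into two sides. Write $x\to y$ if $xy$ is a bridge of a finite cluster and the side containing $y$ has at least half of the cluster's vertices. Every bridge of a finite cluster receives an arrow in at least one direction.

Each vertex $x$ has at most one outgoing arrow. This is because the far sides of two bridges at $x$ are disjoint and omit $x$, so they cannot both contain half of the cluster.

For $u\in\mathbb H^d$, some isometry exchanges $o$ and $u$. The marks at $o$ and $u$ are independent with the same law, so the events $u\to o$ and $o\to u$ are equally likely in $\xi^{o,u}$. By the Mecke formula,
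$$
\begin{aligned}
\mathbb E\,\#\{y:y\to o\text{ in }\xi^o\}
&=\lambda\int\mathbb P(u\to o\text{ in }\xi^{o,u})\,\mu(du)\\
&=\lambda\int\mathbb P(o\to u\text{ in }\xi^{o,u})\,\mu(du)\\
&=\mathbb E\,\#\{y:o\to y\text{ in }\xi^o\}\le1 .
\end{aligned}
$$
Adding incoming and outgoing arrows gives $\beta\le2$.

By Steps 1 and 2, the cluster of $o$ is infinite with positive probability. Hence, using (a),
$$\lambda_c\le 4/D<1/\|\Phi\|\le\lambda_u.\qquad ∎$$

## 3. The norm of $\Phi$

From now on, $C$ denotes a constant that depends only on $d$ and may change from line to line. Put
$$q(r)=(1+r)e^{-\rho r},\qquad K(a,b)=\int_0^\infty\varphi(r;a,b)\,q(r)\,dV(r).$$

> **Lemma 3.** $\|\Phi\|\le C\|K\|$.

*Proof.* Use the upper half-space model, write $u_d$ for the height of $u$, and let $h(u)=u_d^{\,\rho}$. Suppose that $v$ lies at distance $r$ from $u$, in a direction making angle $\theta\in[0,\pi]$ with the upward vertical. Then
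$$\frac{u_d}{v_d}=e^{-r}\cos^2\frac\theta2+e^r\sin^2\frac\theta2\ \ge\ \max\Big\{e^{-r},\ \frac{e^r\theta^2}{\pi^2}\Big\}.$$
To check the identity, work in a vertical half-plane containing $u$ and $v$, normalised so that $u=i$. Up to reflection, $v$ is the image of $ie^r$ under the rotation $z\mapsto(z\cos\frac\theta2+\sin\frac\theta2)/(\cos\frac\theta2-z\sin\frac\theta2)$. Taking imaginary parts gives the identity.

Under surface measure on $\mathbb S^{d-1}$, the angle $\theta$ has density $C\sin^{d-2}\theta\le C\theta^{d-2}$. Since $2\rho=d-1$, the integral of $h(v)/h(u)$ over all directions is at most
$$Ce^{\rho r}\int_0^{e^{-r}}\theta^{d-2}\,d\theta+Ce^{-\rho r}\int_{e^{-r}}^\pi\frac{d\theta}\theta\ \le\ Cq(r).$$
Fix marks $a,b$. The symmetric kernel $\psi(u,v)=\varphi(\operatorname{dist}(u,v);a,b)$ therefore satisfies
$$\int\psi(u,v)\frac{h(v)}{h(u)}\,\mu(dv)\le CK(a,b)\qquad\text{for all }u.$$

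Let $f,g\in L^2(\nu)$ be nonnegative. By Cauchy–Schwarz, with all integrals against $\mu(du)\mu(dv)$,
$$
\begin{aligned}
\iint\psi\, f(u,a)g(v,b)
&\le\Big(\iint\psi\,\frac{h(v)}{h(u)}f(u,a)^2\Big)^{1/2}\Big(\iint\psi\,\frac{h(u)}{h(v)}g(v,b)^2\Big)^{1/2}\\
&\le CK(a,b)\,\|f(\cdot,a)\|_{L^2(\mu)}\,\|g(\cdot,b)\|_{L^2(\mu)}.
\end{aligned}
$$
Integrating over $a$ and $b$ gives $\langle f,\Phi g\rangle\le C\|K\|\,\|f\|_2\|g\|_2$. ∎

## 4. Proof of Theorem 1

By Proposition 2 and Lemma 3, it suffices to show that
$$\|K_L\|<\infty\text{ for all large }L,\qquad\text{and}\qquad\|K_L\|/D_L\to0.\tag{2}$$

Let $G(t)=t^{-1/2}\log(e+t)$. For $r\ge1$, both $V(r)$ and $V'(r)$ are comparable to $e^{2\rho r}$. On this range, then, $G(V(r))$ is comparable to $q(r)$, and $G(V(r))V'(r)\le Cre^{\rho r}$. On $(0,V(1)]$, the function $G$ is integrable and bounded away from zero. Since $q$ is bounded and $\varphi\le1$, it follows that
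$$q(r)\le CG(V(r))\quad(r>0),\qquad\int_0^\infty\varphi(r;a,b)\,G(V(r))\,dV(r)\le C\big(1+A(a,b)\big).\tag{3}$$

**Under (F).** Applying (3) to $\varphi_L$ shows that the finite matrix $K_L$ has finite entries for large $L$, so $\|K_L\|<\infty$. Also
$$D_L\ge c\,M_L(\infty),\qquad\text{where }c=|\mathbb S^{d-1}|\min_a\mathcal P(\{a\})^2>0 .$$
If $M_L(\infty)=\infty$, the ratio in (2) is zero. Otherwise, use $\|K_L\|\le\max_{a,b}K_L(a,b)$ and split the integral defining $K_L$ at $R$:
$$\frac{\|K_L\|}{D_L}\le\frac1c\Big(\frac{M_L(R)}{M_L(\infty)}\sup_{r\ge0}q(r)+\sup_{r\ge R}q(r)\Big).$$
Let $L\to\infty$ and then $R\to\infty$. Since $q(r)\to0$ as $r\to\infty$, this proves (2).

**Under (S).** The substitution $r=\sigma_L(s)$ replaces $V(r)$ by $LV(s)$, so $D_L=LD$. For $L\ge1$ we have $\log(e+Lt)\le(1+\log L)\log(e+t)$, and hence $G(Lt)\le L^{-1/2}(1+\log L)G(t)$. The same substitution and (3) give
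$$K_L(a,b)\le CL\int_0^\infty\varphi(s;a,b)\,G(LV(s))\,dV(s)\le C\sqrt L\,(1+\log L)\big(1+A(a,b)\big).$$
The constant kernel $1$ has norm $1$ on $L^2(\mathcal P)$, so
$$\|K_L\|\le C\sqrt L\,(1+\log L)\,(1+\|A\|).$$
Since $D_L=LD$ and $D>0$, this proves (2). ∎

## 5. Remarks

1. Under (S), the proof gives $\lambda_c(L)\le4/(LD)$ and $\lambda_u(L)\ge c'/(\sqrt L\log L)$ for large $L$, where $c'>0$ depends only on $d$ and $\|A\|$.

2. Section 2 uses only two geometric facts: the space has infinite volume, and any two points are exchanged by an isometry. Proposition 2 therefore holds, with the same proof, on every noncompact Riemannian symmetric space.
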